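\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\mpl}{M_{\rm Pl}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{An Upper Bound on the Cosmological Constant from the Measurement of Black Hole Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the charge of a black hole in de Sitter space can be measured by scattering from horizon to horizon. Hertzberg and Loeb proposed that such a measurement must be possible and, by comparing forces, inferred a lower bound on the cosmological constant $\Lambda$ with two undetermined coefficients. We replace the comparison of forces by the optimal quantum measurement. Consider the largest black hole, of radius $\ell$, probed by $n$ electrons or positrons of energy at most $E$. In the external field approximation we show that the best probability of detecting one unit of charge is $\frac12[1+\sin(n\alpha\ln E\ell)]$ until it saturates, with the argument of the logarithm fixed to within a factor of 4. A WKB calculation shows that lighter black holes are no harder to measure, at leading logarithmic order. Measurability therefore places no lower bound on $\Lambda$. Demanding success probability $p$ for every stable black hole gives instead the upper bound $\Lambda\leq\frac{2}{\pi}E^2\mpl^2\exp[-2\arcsin(2p-1)/(n\alpha)]$. For one semi-relativistic probe, the observed dark energy corresponds to $p\approx0.80$.
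\end{abstract}

\maketitle

\section{Introduction}

The energy density of the vacuum is measured to be $\Lambda\approx10^{-123}\mpl^4$, and no accepted argument connects this number to the masses and couplings of particle physics \cite{Weinberg}.\footnote{Relations of the form $\Lambda\sim Gm^6$ go back to Zel'dovich \cite{Zeldovich}; for the choice $m=m_e/\alpha$, see Ref.~\cite{Beck}. Numerical coincidences between $1/\alpha$ and logarithms of gravitational hierarchies have also been noted \cite{Eaves}. Our logarithm will come from a scattering amplitude.}

Hertzberg and Loeb \cite{HL} suggested a connection through black holes. They postulated that the discrete charge of a black hole in de Sitter space must be measurable by scattering from horizon to horizon. They took this to mean that the electric potential felt by an electron is $b$ times the gravitational one, and that the black hole survives for $2\gamma$ Hubble times. The result was $\Lambda\gtrsim b^6\gamma^2Gm_e^6/\alpha^6$ up to a numerical factor. This matches observation if $b$ and $\gamma$ are near 8 and the bound is saturated. Hod \cite{Hod} objected that the black hole in question discharges through the Schwinger effect. The revised version of Ref.~\cite{HL} responds by letting it carry charge for only part of the process. Neither paper computes the outcome of the measurement, so $b$ and $\gamma$ remain undetermined.

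Here we carry out that computation, optimizing over all quantum strategies. We find that the charge is best read from an interference phase, which can be large even when the electric force is far weaker than gravity. We can therefore use black holes that are too large to discharge, and no unknown coefficients appear. The measurement gets easier as $\Lambda$ decreases. So the bound we obtain is an upper bound, exponentially small in $1/\alpha$, and it forces $\Lambda$ to be small without any assumption of saturation.

The paper is organized as follows. In Section \ref{Principles} we state the principles and approximations. In Section \ref{Relation} we solve the measurement problem and derive the bound. In Section \ref{Discussion} we discuss its limitations and possible tests.

\section{Principles}\label{Principles}

We adopt the hypotheses of Ref.~\cite{HL} in the following form:
\begin{itemize}
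\item Every black hole that keeps its charge throughout a scattering experiment is a well defined state of discrete charge.
\item That charge can be learned by scattering from and to the cosmological horizon. Specifically, $n$ probes of energy at most $E$ suffice to tell charge $0$ from charge $e$ with probability at least $p$, where $\frac12<p<1$ and the two cases are equally likely.
\end{itemize}

The second principle replaces the comparison of forces by a statement about outcomes. The first is stronger than its counterpart in Ref.~\cite{HL}, which asks only that \emph{some} black hole be measurable. We shall see that the weaker version holds for arbitrarily small $\Lambda$, so it cannot give a lower bound. The probe considered in Ref.~\cite{HL} corresponds to $n=1$ and $E\sim m_e$.

The probes are electrons or positrons, launched from and collected by a laboratory at the horizon. The laboratory may entangle them with a quantum memory, adapt later probes to earlier results, and make any final measurement. It learns about the black hole only through the probes. Energies refer to the freely falling observer who stays at rest between the two horizons, and we take $E\geq m\equiv m_e$.

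We use the external field approximation. Each probe obeys the Dirac equation in the fixed metric and Coulomb field of the black hole. We neglect the gravity of the probe and of the unit charge, and we neglect photon emission, to which we return in Section \ref{Discussion}.

Our units are $\hbar=c=1$, with $\mpl=G^{-1/2}$ and $H^2=8\pi G\Lambda/3$. We assume $\alpha\leq1/100$ and $m\gg H$; in our universe $m/H\approx4\times10^{38}$.

\section{Relation Between Constants}\label{Relation}

{\em The amplitude}.---We begin with the largest black hole, which will turn out to be the hardest to measure. The region between its horizons is the Nariai geometry \cite{GP},
\beq
ds^2=\ell^2\sech^2\!x\,(-dt^2+dx^2)+\ell^2d\Omega^2,
\eeq
where
\beq
\ell=(8\pi G\Lambda)^{-1/2}=(\sqrt3H)^{-1}.\label{ell}
\eeq
The cosmological horizon lies at $x=+\infty$.

Let the black hole have charge $Ne$ and the probe have charge $\sigma e$, with $\sigma=\pm1$, and set $a=\sigma N\alpha$. In units of $1/\ell$ the potential energy is $V=a(1-\tanh x)$. It vanishes at the cosmological horizon, so the frequency $\omega$ is the kinetic Killing energy there, with $0<\omega\leq E\ell$. A partial wave with $\kappa=\pm(j+\frac12)$ obeys
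\begin{align}
u'&=i(\omega-V)u-i\mu\sech x\;v,\nonumber\\
v'&=-i(\omega-V)v+i\mu\sech x\;u,
\end{align}
where $\mu=(m^2\ell^2+\kappa^2)^{1/2}$. Here $u$ is outgoing and $v$ is ingoing.

This system is known to be solvable \cite{BCD}. We give the solution because we need its phase. Define
\beq
w=\omega-a,\quad \nu=\sqrt{\mu^2+a^2},\quad z=\tfrac12(1+\tanh x).
\eeq
Put $u=e^{i\theta}U$ and $v=e^{-i\theta}W$, with $\theta=wx+a\ln(2\cosh x)$. Then
\beq
W_z=i\mu\,z^{-\frac12+i(\omega-2a)}(1-z)^{-\frac12-i\omega}\,U,
\eeq
and eliminating $U$ gives
\beq
z(1-z)W_{zz}+[c-(1+2ia)z]W_z-\mu^2W=0,
\eeq
with $c=\frac12-i(\omega-2a)$. The solution with nothing emerging from the black hole is $W={}_2F_1(ia+i\nu,ia-i\nu;c;z)$. The connection formula at $z=1$ gives the amplitude $R=U(1)/W(1)$ for the probe to return:
\beq
R=\frac{\Gamma(\frac12+i\omega)}{\Gamma(\frac12-i\omega)}\,
\frac{\Gamma(\frac12-iw-i\nu)\,\Gamma(\frac12-iw+i\nu)}{i\mu\,\Gamma(ia+i\nu)\,\Gamma(ia-i\nu)}.\label{R}
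\eeq
Write $R=e^{i\varphi}\cos\beta$, so that $\sin^2\beta$ is the probability of absorption. Taking the modulus of Eq.~(\ref{R}),
\beq
\tan^2\beta=\frac{\cosh2\pi w+\cosh2\pi a}{\cosh2\pi\nu-\cosh2\pi a}.\label{beta}
\eeq
Thus there is a barrier whose top lies at $w=\nu$.

Equation (\ref{beta}) also shows that the charge is stable. Both horizons have temperature $1/(2\pi\ell)$. For $|a|\leq2$, a mode carries charge across the barrier at a rate at most of order $\ell^{-1}\int d\omega\,e^{-2\pi\omega}\sin^2\beta\sim\ell^{-1}\nu e^{-2\pi\nu}$, which includes Schwinger pairs. The sum over modes is of order $m^2\ell\,e^{-2\pi m\ell}$. This is negligible, so the objection of Ref.~\cite{Hod} does not arise.

\medskip
{\em Sensitivity to the charge}.---We now bound the dependence of $R$ on $a$, uniformly over all modes, for $|a|\leq2$. Below, $C$ denotes positive absolute constants, and $o(1)$ denotes terms that vanish uniformly as $m\ell\to\infty$.

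Let $\psi$ be the digamma function and $D(y)={\rm Re}\,\psi(\frac12+iy)$. This function is even and increases with $|y|$. It obeys $e^{-D(0)}=4e^{\gamma_E}$, where $\gamma_E$ is Euler's constant, and $D(y)=\ln|y|+\mathcal O(y^{-2})$ at large $|y|$. In particular,
\beq
|y|/C\leq e^{D(y)}\leq C(1+|y|).\label{D}
\eeq

Differentiating the phase of Eq.~(\ref{R}) at fixed $\omega$ and $\mu$ gives
\begin{align}
-\partial_a\varphi={}&\Big(1+\frac a\nu\Big)\big[{\rm Re}\,\psi(i\nu+ia)-D(\nu-w)\big]\nonumber\\
&+\Big(1-\frac a\nu\Big)\big[{\rm Re}\,\psi(i\nu-ia)-D(\nu+w)\big].
\end{align}
Let $y=\nu-|w|$ be the depth below the top of the barrier. Since $\nu\geq m\ell$ is large,
\begin{gather}
-\partial_a\varphi=Y+\mathcal O\big(\nu^{-1}\ln(\nu+|w|)\big),\nonumber\\
Y=\ln\frac{\nu^2}{\nu+|w|}-D(y).\label{Y}
\end{gather}
Equation (\ref{beta}) implies $|R|^2\leq\min(1,2e^{2\pi y})$. Hence the error term in Eq.~(\ref{Y}), multiplied by $|R|$, is $o(1)$.

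To bound $Y$ from above, we use
\beq
\frac{\nu^2}{\nu+|w|}\leq\frac{|w|}2+|y|.
\eeq
For $y\geq0$ this follows on substituting $\nu=|w|+y$ and multiplying out. For $y<0$ the left side is at most $\nu/2\leq|w|/2$. With Eq.~(\ref{D}) and $|w|\leq E\ell+2$, we obtain
\beq
Y\leq\ln\big(2e^{\gamma_E}E\ell+C\big).
\eeq

To bound $Y$ from below, take first $0\leq y\leq\nu$. Then $\nu^2/(\nu+|w|)\geq\nu/2$, so Eq.~(\ref{D}) gives $Y\geq-C$. For $y<0$ we have $\nu^2/(\nu+|w|)\geq1/(2+|y|)$, so $Y\geq-C-2\ln(1+|y|)$, while $|R|$ decays exponentially. In both cases $|R|Y\geq-C$. Altogether,
\beq
|R|\,|\partial_a\varphi|\leq\ln(2e^{\gamma_E}E\ell)+o(1).\label{phasebound}
\eeq

Next, in Eq.~(\ref{beta}) the logarithmic derivative of the numerator is at most $2\pi$ in magnitude, and that of the denominator is $o(1)$. Therefore $|\partial_a\beta|\leq(\pi+o(1))\sin\beta\cos\beta\leq\pi/2+o(1)$.

Now form the unit vector ${\bf e}(a)=({\rm Re}\,R,\,{\rm Im}\,R,\,\sin\beta)$. Its squared speed is $|R|^2(\partial_a\varphi)^2+(\partial_a\beta)^2$. The second term adds only $o(1)$ to the bound (\ref{phasebound}) on the speed. Since $2e^{\gamma_E}\approx3.56<4$, we conclude that for large $m\ell$ every mode obeys
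\beq
|\partial_a{\bf e}|\leq\ln(4E\ell).\label{speed}
\eeq

\medskip
{\em A limit on every experiment}.---We convert Eq.~(\ref{speed}) into a bound on the success probability, using the angle method of quantum channel discrimination \cite{Acin,YF}. Define
\beq
\Theta=\alpha\ln(4E\ell),\qquad P(X)=\tfrac12\big[1+\sin\min(X,\tfrac\pi2)\big].
\eeq
We may assume $n\Theta<\pi/2$, since otherwise the bound below is trivial. Then $n\alpha<1$, so $|a|\leq2$ throughout, even if some probes are absorbed and change the charge.

Enlarge the laboratory so that all of its operations are unitary. One scattering acts on a mode $k$ as the isometry
\beq
S_N|k\rangle=R\,|k,{\rm returned}\rangle+\sin\beta\,|k,{\rm absorbed}\rangle,
\eeq
where $N=0,1$ is the initial charge. The label of an absorbed mode is stored inside the black hole. It is inaccessible, so the phase of the second term can be dropped without changing any probability.

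The operator $S_0^\dagger S_1$ is diagonal in $k$ and in the record of earlier absorptions. The real part of each entry is ${\bf e}(a)\cdot{\bf e}(a+\sigma\alpha)$, which is at least $\cos\Theta$ by Eq.~(\ref{speed}). Hence ${\rm Re}\langle S_0\Psi|S_1\Psi\rangle\geq\cos\Theta$ for every unit vector $\Psi$, however entangled.

The angle $d(\Psi,\Psi')=\arccos{\rm Re}\langle\Psi|\Psi'\rangle$ is a metric, and isometries preserve it. By the triangle inequality,
\beq
d(S_0\Psi_0,S_1\Psi_1)\leq d(\Psi_0,\Psi_1)+\Theta.
\eeq
The two hypotheses start from the same state, and laboratory operations leave $d$ unchanged. So the final states have overlap at least $\cos n\Theta$. Two equally likely pure states with overlap $\mathcal F$ can be distinguished with probability at most $\frac12(1+\sqrt{1-|\mathcal F|^2})$ \cite{Helstrom}. The optimal success probability $p_n$ therefore obeys $p_n\leq P(n\Theta)$.

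\medskip
{\em An experiment that reaches the limit}.---Successive values of $\mu$ differ by less than 1, so there is a partial wave with $E\ell<\mu\leq E\ell+1$. Use a narrow wave packet at $\omega=\mu-2$. For $|a|\leq\alpha$ this gives $y=2+a+o(1)$. By Eq.~(\ref{beta}), the absorption probability is less than $\eta\equiv4\times10^{-6}$.

When $N=1$, a returning electron and a returning positron differ in phase by $2\Phi$, where
\beq
\Phi=-\frac12\int_{-\alpha}^{\alpha}\partial_a\varphi\,da\geq\alpha\Big[\ln\frac\mu2-D(2.01)-o(1)\Big].
\eeq
Since $D(2.01)\approx0.687<\ln2$, we have $\Phi\geq\alpha\ln(E\ell/4)$. Lowering $\omega$ takes $\Phi$ continuously down to $\alpha\,o(1)$ and keeps the absorption below $\eta$. We can thus arrange that $n\Phi=\min[n\alpha\ln(E\ell/4),\pi/2]$.

Now prepare $(|+\rangle+|-\rangle)/\sqrt2$, as in entangled phase estimation \cite{Bollinger}. In $|+\rangle$ all $n$ probes are positrons, and in $|-\rangle$ all are electrons. The laboratory holds the compensating charge, so both branches have the same total charge \cite{AS}. Gravity acts identically on the two branches and drops out of their relative phase. That phase is $0$ for $N=0$, and has magnitude $2n\Phi$ for $N=1$.

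Without absorption, the best measurement on this two-state system succeeds with probability $\frac12(1+\sin n\Phi)$. With absorption, the two branches are multiplied by real factors $r_\pm\geq(1-\eta)^{n/2}$. An outcome of ideal probability $\frac12(1+\cos\chi)$ then has probability $\frac14(r_+^2+r_-^2+2r_+r_-\cos\chi)$, which is at least $r_+r_-$ times the ideal value. Combining this with the limit above, we arrive at
\beq
\boxed{(1-\eta)^nP\Big(n\alpha\ln\frac{E\ell}4\Big)\leq p_n\leq P\big(n\alpha\ln4E\ell\big).}\label{Main}
\eeq

The logarithm has a simple origin. At the top of the barrier the Coulomb energy is $\alpha/\ell$. The equilibrium there is unstable, and the uncertainty principle lets a probe linger only for a time of about $\ell\ln(E\ell)$.

\medskip
{\em Lighter black holes}.---The bound on $\Lambda$ will need only Eq.~(\ref{Main}). To see that lighter black holes impose nothing stronger, we apply the same interferometer to the metric function $f=1-2GM/r-H^2r^2$, with cosmological horizon at $r_c$. This part uses the WKB approximation. We work at small $\alpha$ with $\alpha\ln(m/H)$ held fixed, and take $E$ of order $m$ with $E\geq\sqrt3\,m$.

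The radial momentum $k_*$ of a probe with Killing energy $\varepsilon$ obeys $(\varepsilon-V)^2=k_*^2+f(m^2+\kappa^2/r^2)$. Expanding the WKB phase to first order in $V$ gives
\beq
\Phi=\alpha\int\Big(\frac1r-\frac1{r_c}\Big)dt,\label{WKB}
\eeq
taken along the geodesic of a neutral particle.

Suppose first that $GMH\leq\alpha^4$. Send the probe in radially, so that it turns around at $r=s/H$, with $s\gtrsim\alpha$. The black hole's gravity is a relative correction of order $\alpha$ there. With $\rho=Hr$, Eq.~(\ref{WKB}) becomes
\begin{align}
\Phi&=2\alpha\sqrt{1-s^2}\int_s^1\frac{d\rho}{\rho(1+\rho)\sqrt{\rho^2-s^2}}\nonumber\\
&=2\alpha\Big[\frac{\sqrt{1-s^2}}{s}\arccos s+\ln s\Big].\label{Light}
\end{align}
This rises from $0$ at $s=1$ and reaches $\pi/2$ at $s\approx2\alpha$. The WKB expansion is controlled by $H/(\alpha^2m)$, which is tiny. So one probe detects the charge with near certainty, whatever the value of $H$ in this regime.

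In particular, take $GM=\alpha^4/H$. The Hawking temperature is $H/(8\pi\alpha^4)\ll m$, and the lifetime is of order $\alpha^{12}/(GH^3)\gg1/H$. Both inequalities improve as $H\to0$. A stable black hole with measurable unit charge thus exists for arbitrarily small $\Lambda$, and the lower bound of Ref.~\cite{HL} does not follow from measurability. In our universe this experiment works at $b=\alpha/(GMm)\sim10^{-32}$.

Now suppose that $GMH>\alpha^4$. Let the probe turn around at $r_t$, with $\kappa=\sqrt2\,mr_t$. Its Killing energy is $m\sqrt{3f(r_t)}$, so it respects the limit $E$. With $\xi=r_t/r$, its motion obeys
\begin{gather}
\Big(\frac{dr}{dt}\Big)^2=\frac{f(r)^2\,\Delta}{3f(r_t)},\nonumber\\
\Delta=3f(r_t)-(1+2\xi^2)f(r).
\end{gather}
At fixed $\xi$, the function $\Delta$ is affine in $g=GM/r_t$ and $h=H^2r_t^2$. Lower $r_t$ from $r_c$ to the radius $r_o$ at which $\Delta$ has a double zero, namely $7g-h=2$. Along the way, $(g,h)$ stays in the quadrilateral with corners $(0,0)$, $(\frac27,0)$, $(\frac13,\frac13)$ and $(0,1)$.

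At the first two corners $\Delta$ equals $2(1-\xi^2)$ and $\frac27(1-\xi)^2(1+4\xi)$. At the other two, $f(r_t)=0$ and $f(r)<0$. So $\Delta>0$ for all $0<\xi<1$. These orbits therefore all run from horizon to horizon, and $\Phi$ varies continuously from zero along the family.

The limiting orbit is circular and unstable. Writing $F=f(r_o)$, it has $g=\frac13-\frac19F$ and $h=\frac13-\frac79F$. Near it $\Delta\approx(3-\frac{11}3F)(1-\xi)^2$, so displacements grow at the rate
\beq
\lambda=\sqrt{F\,(1-\tfrac{11}9F)}\,\big/\,r_o.
\eeq
With $\xi_c=r_o/r_c$, the condition $f(r_c)=0$ gives $F=3(1-\xi_c)^2(1+2\xi_c)/(7+2\xi_c^3)$. Hence
\begin{align}
\frac1{\lambda^2}\Big(\frac1{r_o}-\frac1{r_c}\Big)^2&\geq\frac{(1-\xi_c)^2}{F}\nonumber\\
&=1+\frac{2(1-\xi_c)^2(2+\xi_c)}{3(1+2\xi_c)}\geq1,\label{Hardest}
\end{align}
with equality only in the Nariai limit $\xi_c\to1$.

A probe whose energy lies $2\lambda$ below the top of the barrier is almost always reflected. The ratio of its energy to $\lambda$ is of order $mr_o$, so it spends a time $\lambda^{-1}[\ln(mr_o)+\mathcal O(1)]$ near $r_o$. The integrand of Eq.~(\ref{WKB}) is positive everywhere, and $r_o\geq3GM>3\alpha^4/H$. Equation (\ref{Hardest}) then gives
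\beq
\Phi\geq\alpha\ln(m/H)-\mathcal O(\alpha\ln\alpha^{-1}).
\eeq
To this accuracy, every stable black hole can be measured at least as well as the Nariai one.

\medskip
{\em The bound}.---Our principles require $p_n\geq p$. By Eq.~(\ref{Main}), this implies $n\alpha\ln(4E\ell)\geq\arcsin(2p-1)$. Using Eq.~(\ref{ell}), we obtain
\beq
\boxed{\Lambda\leq\Lambda_+=\frac2\pi E^2\mpl^2\exp\Big[-\frac{2\arcsin(2p-1)}{n\alpha}\Big].}\label{Bound}
\eeq

Conversely, the Nariai black hole is measured with probability at least $(1-\eta)^np$ whenever $\Lambda\leq\Lambda_+/256$. The WKB analysis extends this converse to all stable black holes, at leading order in the exponent. So that exponent cannot be improved within the external field approximation.

Let us insert $Gm_e^2\approx1.75\times10^{-45}$ and $\alpha\approx1/137.04$, and take semi-relativistic probes with $E=2m_e$. Then
\beq
\log_{10}\!\Big[\frac{\Lambda_+}{\mpl^4}\Big]=-44.35-119.0\,\frac{\arcsin(2p-1)}{n}.
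\eeq
If one probe must give the right answer three times out of four, then $\Lambda\leq2\times10^{-107}\mpl^4$. For comparison, the Festina Lente conjecture \cite{FL1,FL2}, which constrains the same constants through a different hypothesis about Nariai black holes, gives $\Lambda\leq m_e^4/(8\pi\alpha)\approx2\times10^{-89}\mpl^4$.

We can also read Eq.~(\ref{Main}) in the other direction. Taking $H_0\approx70$\,km/s/Mpc and $\Omega_\Lambda\approx0.7$ gives $m_e\ell\approx2.4\times10^{38}$. The phase per probe then lies between $0.64$ and $0.66$, and
\beq
p_1\approx0.80,\qquad p_2\approx0.98,\qquad p_3>0.9999.
\eeq
At the observed $\Lambda$, one probe gains appreciable information about the unit charge of the largest black hole, and three probes are needed for near certainty.

\section{Discussion}\label{Discussion}

We have replaced the force criterion of Ref.~\cite{HL} by the optimal measurement, for black holes whose charge does not decay. The resulting relation (\ref{Main}) between $\Lambda$, $m_e$ and $\alpha$ contains no unknown coefficients. It does not depend on whether quantum gravity obeys the principles of Section \ref{Principles}.

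The bound (\ref{Bound}) does depend on those principles, which remain hypotheses. It is also not a prediction of the observed value. The inputs $n$, $p$ and $E$ specify an experiment, but we have no theory that selects them, and $\Lambda_+$ is exponentially sensitive to the first two. What the principles give, for any fixed choice, is that $\Lambda$ must be nonperturbatively small in $\alpha$.

The main omitted effect is photon emission. Horizons decohere charged superpositions at a constant rate \cite{DSW,WDC}, so this effect also grows as $\alpha\ln(E\ell)$. We can estimate it by treating a slow probe as a classical source at rest at $x=0$, with the compensating charge spread uniformly over the sphere. The interference contrast is then reduced by about $e^{-0.06\,n\Phi}$, or $4\%$ for one probe in our universe.\footnote{Set $\ell=1$. The photon multipole $l\geq1$ is dual to a two-dimensional scalar $\phi_l$ of squared mass $l(l+1)$, with $A_t=\partial_x\phi_l/\sqrt{l(l+1)}$. At temperature $1/2\pi$, the zero-frequency noise of $\partial_x\phi_l$ at $x=0$ is $1/[2\pi u_l(0)^2]$. Here $u_l=P_{-1/2+i\nu_l}(\tanh x)$ is the static mode, $\nu_l^2=l^2+l-\frac14$, and $u_l(0)=\sqrt\pi/|\Gamma(\frac34+\frac i2\nu_l)|^2$. Two branches that differ in charge by $2e$ for a time $\tau$ lose contrast as $e^{-K\alpha\tau}$, where $K=\pi^{-2}\sum_l\frac{2l+1}{l(l+1)}|\Gamma(\frac34+\frac i2\nu_l)|^4\approx0.06$.} Dephasing of this kind cannot raise the success probability, so it does not weaken Eq.~(\ref{Bound}). It does shift the threshold in the converse, by more than the factor of 256 above. A proof in full quantum electrodynamics is left for future work.

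The principles can be tested with dark sectors. Suppose there is an unbroken dark $U(1)$ with coupling $\alpha_D$, whose charged particles are unit-charge Dirac fermions much heavier than $H$. Even allowing probes up to the Planck energy, for which $\ln(4\mpl\ell)\approx141$, Eq.~(\ref{Main}) requires
\beq
\alpha_D\gtrsim\frac{\arcsin(2p-1)}{141\,n}.
\eeq
For $n=1$ and $p=3/4$ this is $\alpha_D\gtrsim1/270$. The discovery of such a sector with a much weaker coupling would rule out every version of the principles with a few probes and an appreciable success rate. On the other hand, dark energy that relaxes to smaller values would falsify the bound of Ref.~\cite{HL} but would be consistent with ours.

\end{document}
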